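\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{{\bar\partial}}
\newcommand{\ep}{\epsilon}
\newcommand{\KB}{\mathcal{KB}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The curvature condition for positive $(p,p)$-forms]
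{The curvature condition in the Li-Yau-Hamilton estimate for positive $(p,p)$-forms on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Niu proved a Li-Yau-Hamilton estimate for positive $(p,p)$-forms on a K\"ahler manifold $M^m$ under a curvature condition $\cC_p$, and suspected that nonnegative bisectional curvature suffices. We prove the estimate under a weaker condition than $\cC_p$. The new condition is optimal for $2p\le m$, and for every $p$ it is equivalent to the propagation of the estimate in time. We show that positive bisectional curvature does not suffice for $2\le p\le m-2$, nor for $p=m-1$ when $m$ is large. The estimate does hold for strongly positive forms when the bisectional curvature is a sum of squares.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the curvature hypothesis in the differential Harnack estimate for $(p,p)$-forms on a K\"ahler manifold. Estimates of this kind originate with Li and Yau \cite{LY} for the scalar heat equation and with Hamilton \cite{H} for the Ricci flow, and are said to be of Li-Yau-Hamilton (LYH) type.

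Let $(M,g)$ be a K\"ahler manifold of complex dimension $m$ with K\"ahler form $\omega$. Let $1\le p\le m$ and let $\phi$ be a smooth real $(p,p)$-form solving
\begin{equation}\label{heat}
\Big(\frac{\p}{\p t}+\Delta_{\dbar}\Big)\phi=0 .
\end{equation}
We call $\phi$ \emph{positive} if its restriction to each complex $p$-plane is nonnegative. We call it \emph{strongly positive} if at each point it is a sum of products of $p$ positive $(1,1)$-forms. For $s>0$ and a $(1,0)$-vector $V$ put
$$
Q_s(\phi,V)=\frac1{\ii}\big(\dbar^*\p^*\phi+\iota_V\dbar^*\phi-\iota_{\bar V}\p^*\phi\big)+\ii\,\iota_V\iota_{\bar V}\phi+\frac{\Lambda\phi}{s}.
$$
We write $Q_s(\phi)\ge0$ if this $(p-1,p-1)$-form is positive for all $V$. The LYH estimate is
\begin{equation}\label{lyh}
Q_t(\phi(t))\ge0\qquad\text{for } t>0.
\end{equation}

To describe the curvature conditions, we regard the curvature tensor as a Hermitian form on $\End(T'M)$. If $Ae_k=\sum A^i_ke_i$ in a unitary frame, set
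$$
R(A)=\sum R_{i\bar jl\bar k}A^i_k\overline{A^j_l}.
$$
The condition $\cC_r$ of \cite{NN} says that $R(A)\ge0$ whenever $\rk A\le r$. Thus $\cC_1$ is nonnegative bisectional curvature and $\cC_m$ is nonnegative curvature operator.

For positive solutions, \eqref{lyh} was proved under $\cC_1$ by Cao and Ni \cite{CN} when $p=m$ and by Ni \cite{Ni} when $p=1$. The main theorem of Ni and Niu \cite[Theorem 1.1]{NN} gives it for all $p$ under $\cC_p$. To our knowledge this hypothesis has not been weakened since for $1<p<m$. In the remark ending Section 5 of \cite{NN} they suspect that $\cC_1$ is enough, and we refer to this as their conjecture.

We say that the curvature satisfies $\cH_r$ if
$$
R(A)\ge0\quad\text{whenever}\quad \rk A\le r\ \text{ and }\ \rk (A^2)\le1 .
$$
Clearly $\cH_1=\cC_1$, and $\cC_r$ implies $\cH_r$. Our first result is the following.

\begin{theorem}\label{thmA}
Let $(M^m,g)$ be a complete K\"ahler manifold satisfying $\cH_r$ with $r=\min\{p,m-p+1\}$. Then every positive $(p,p)$-form solving \eqref{heat} on $M\times(0,T)$ satisfies \eqref{lyh}. If $M$ is compact, it is enough that $\phi$ be smooth up to $t=0$ with $\phi(0)$ positive.
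\end{theorem}

No bound on the curvature or on the growth of $\phi$ is assumed. For $p\ge2$ the hypothesis is strictly weaker than $\cC_p$: there are metrics on $\CP^m$ which satisfy $\cH_r$ for every $r$ and fail even $\cC_2$ (Corollary \ref{strict}). Like $\cC_r$, the condition $\cH_r$ is preserved by the K\"ahler-Ricci flow on compact manifolds, by Wilking's theorem (\cite{W}, \cite[Section 3]{NN}).

The next two results show in what sense the condition is sharp. The first is a characterization, valid on each compact manifold and in every degree.

\begin{theorem}\label{thmB}
Let $(M^m,g)$ be a compact K\"ahler manifold and $r=\min\{p,m-p+1\}$. Then $\cH_r$ holds if and only if, for every $s>0$ and every $(p,p)$-form solving \eqref{heat} on $M\times[0,\infty)$,
$$
Q_s(\phi(0))\ge0\quad\Longrightarrow\quad Q_{s+t}(\phi(t))\ge0\ \text{ for all }t>0 .
$$
\end{theorem}

The second concerns \eqref{lyh} itself. For a K\"ahler curvature tensor $R$ on $\C^m$, let $\mathcal U_R$ be the open convex cone of tensors $aR+S$, where $a\ge0$ and $S$ is a K\"ahler curvature tensor with $S(A)>0$ for all $A\ne0$.

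\begin{theorem}\label{thmC}
Let $1\le p\le m-1$ and $r=\min\{p,m-p\}$, and let $R$ be any K\"ahler curvature tensor which fails $\cH_r$. There is a K\"ahler metric on $\CP^m$, with curvature in $\mathcal U_R$ at every point in a suitable unitary frame, and a solution of \eqref{heat} with $\phi(0)$ strictly positive which violates \eqref{lyh}. If $R(A)\ge0$ whenever $A^2=0$, the solution is strictly positive for all time.
\end{theorem}

Consider the convex, unitarily invariant curvature cones which contain $\cC_m$. For $2p\le m$, Theorems \ref{thmA} and \ref{thmC} say that \emph{$\cH_p$ is the largest such cone under which positive initial data on a compact manifold always give \eqref{lyh}}. As for the conjecture, we prove the following.

\begin{theorem}\label{thmD}
In each of the following cases there are a K\"ahler metric on $\CP^m$ with positive bisectional curvature and a solution of \eqref{heat}, strictly positive for all $t\ge0$, which violates \eqref{lyh}.
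\begin{enumerate}
\item[(a)] $2\le p\le m-2$. The metric can be taken to satisfy $\cC_{r-1}$, where $r=\min\{p,m-p\}$.
\item[(b)] $p=m-1$ and $m\ge m_0$, where $m_0$ is an absolute constant.
\end{enumerate}
In particular, for $m\ge m_0$ the conjecture of Ni and Niu holds if and only if $p\in\{1,m\}$.
\end{theorem}

A form of the conjecture is nevertheless true. We say that the bisectional curvature is a \emph{sum of squares} if at each point
\begin{equation}\label{sos}
R_{X\bar XY\bar Y}=\sum_a|g(B_aX,\bar Y)|^2+\sum_b|S_b(X,Y)|^2
\end{equation}
for some endomorphisms $B_a$ and complex bilinear forms $S_b$. For vector bundles this is the decomposable semipositivity considered by Finski \cite{F}.

\begin{theorem}\label{thmE}
Let $(M^m,g)$ be a complete K\"ahler manifold satisfying \eqref{sos}. Then every strongly positive solution of \eqref{heat} on $M\times(0,T)$ satisfies \eqref{lyh}. If $M$ is compact, it is enough that $\phi$ be smooth up to $t=0$ with $\phi(0)$ strongly positive. For $p=m-1$ this covers all positive solutions.
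\end{theorem}

Two questions are left open. For $m/2<p<m$ the ranks in Theorems \ref{thmA} and \ref{thmC} differ by one, and we do not determine the optimal condition for \eqref{lyh} in that range. We also do not estimate $m_0$, so the conjecture is undecided for $p=m-1$ and $3\le m<m_0$.

The proof of Theorem \ref{thmA} refines the null vector argument of \cite{NN}. Absorbing the extension of $V$ into a connection follows an idea of Chow and Chu \cite{CC}, and varying a null vector along a group orbit follows Wilking \cite{W}. The condition on $A^2=0$ in Theorem \ref{thmC} reduces in rank one to nonnegative orthogonal bisectional curvature, which was used for $(1,1)$-forms in \cite{NN2}. For Theorem \ref{thmE} we use the quaternionic positivity of Alesker and Verbitsky \cite{AV,V}. The algebra in Theorem \ref{thmD}(b) rests on a version of the positive map of Breuer and Hall \cite{B,Ha}. Du \cite{Du} recently used that map, together with a gluing on projective space, to disprove Griffiths' conjecture on Chern forms.

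The paper is arranged as follows. In Section 2 we derive a heat equation for the LYH quantity. Section 3 proves the estimates on compact manifolds. In Section 4 we compute the first variation of the LYH quantity at the flat metric and finish the proof of Theorem \ref{thmB}. Section 5 proves Theorems \ref{thmC} and \ref{thmD}(a), and Section 6 proves Theorem \ref{thmD}(b). Noncompact manifolds are treated in Section 7.

\section{A heat equation for the LYH quantity}

Throughout, $q=m-p$ and $\psi=*\phi$. The Hodge star commutes with $\Delta_{\dbar}$ and preserves positivity and strong positivity. By \cite[Proposition 4.1]{NN}, $Q_s(\phi)\ge0$ if and only if the $(q+1,q+1)$-form
$$
Q^*_s(\psi,\nu)=\ii\big(\p\dbar\psi+\nu\wedge\dbar\psi-\bar\nu\wedge\p\psi+\nu\wedge\bar\nu\wedge\psi\big)+\frac{\omega\wedge\psi}s
$$
is positive for every $(1,0)$-covector $\nu$.

For a $(k,0)$-form $\alpha$ let $[\alpha]=(\ii)^{k^2}\alpha\wedge\bar\alpha$, so that $[\alpha]\wedge[\beta]=[\alpha\wedge\beta]$. We identify a real $(k,k)$-form $\Psi$ with a Hermitian form $\xi\mapsto\Psi(\xi)$ on $(k,0)$-vectors, by $[\alpha](\xi)=|\alpha(\xi)|^2$. Positivity means that $\Psi(\xi)\ge0$ for decomposable $\xi$. The endomorphism $Y\mapsto\theta(Y)X$ is written $X\otimes\theta$.

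An endomorphism $B$ of $T'M$, extended by zero on $T''M$, acts on multivectors as a derivation and on forms by transposition. So does its conjugate $\bar B$. To a Hermitian form $C(A)=\sum c_a|\tr(AB_a)|^2$, with $c_a\in\mathbb R$, we attach the operator $\cK_C=\sum c_aB_a\bar B_a$, which depends only on $C$. We have $(\cK_C\Psi)(\xi)=\sum c_a\Psi(B_a\xi)$. Hence
\begin{equation}\label{pair}
\Psi(B\xi)=\sum_b|\tr(A_bB)|^2\ \text{ for all }B\quad\Longrightarrow\quad(\cK_C\Psi)(\xi)=\sum_bC(A_b).
\end{equation}
Let $\Delta=\frac12\sum(\nabla_k\nabla_{\bar k}+\nabla_{\bar k}\nabla_k)$. Kodaira's formula (the mean of (4.3) and (4.4) in \cite{NN}) reads, in every bidegree,
$$
-\Delta_{\dbar}=\Delta+\KB,\qquad \KB=\KB_R=\cK_R-\tfrac12(\Ric+\overline{\Ric}).
$$

Let $\hT=T'M\oplus\C\p_w$, where the second summand is trivial, and extend endomorphisms of $T'M$ to $\hT$ by zero. Forms on $\hT$ are combinations of $1$, $dw$, $d\bar w$ and $dw\wedge d\bar w$ with forms on $M$ as coefficients. For $s\ge0$ define
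$$
P_s(\psi)=s^2\ii\,\p\dbar\psi+s\,\omega\wedge\psi+s\ii\,(dw\wedge\dbar\psi-d\bar w\wedge\p\psi)+[dw]\wedge\psi .
$$
Its pull-back under $X\mapsto X+s\nu(X)\p_w$ is $s^2Q_s^*(\psi,\nu)$. Graphs over subspaces of $T'M$ are dense among the $(q+1)$-planes of $\hT$. So for $s>0$,
\begin{equation}\label{PQ}
Q_s(\phi)\ge0\quad\Longleftrightarrow\quad P_s(\psi)\text{ is positive}.
\end{equation}
The form $P_0(\psi)=[dw]\wedge\psi$ is positive, or strongly positive, when $\psi$ is.

Define a complex linear connection on $\hT$ by $\widehat\nabla\p_w=0$ and
$$
\widehat\nabla_YX=\nabla_YX,\qquad\widehat\nabla_{\bar Y}X=\nabla_{\bar Y}X-g(X,\bar Y)\p_w
$$
for sections $X,Y$ of $T'M$. Let $\widehat\Delta$ be its Laplacian.

\begin{proposition}\label{evol}
If $\psi$ solves \eqref{heat} and $s\ge0$, then $P(t)=P_{s+t}(\psi(t))$ satisfies
\begin{equation}\label{Peq}
\Big(\frac{\p}{\p t}-\widehat\Delta\Big)P=\KB(P).
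\end{equation}
\end{proposition}

\begin{proof}
The operators $\p$, $\dbar$ and $\omega\wedge$ commute with $\Delta_{\dbar}$. It therefore suffices to show that $(\widehat\Delta-\Delta)P_s=\frac{\p}{\p s}P_s$ for fixed $\psi$. Let $\theta^k$ be a unitary coframe and $\iota_w$ the contraction with $\p_w$. On forms, $\widehat\nabla_{\bar k}=\nabla_{\bar k}+\theta^k\wedge\iota_w$ and $\widehat\nabla_k=\nabla_k+\bar\theta^k\wedge\iota_{\bar w}$. Thus
$$
\widehat\Delta-\Delta=\p\,\iota_w+\dbar\,\iota_{\bar w}+\sum_k(\theta^k\wedge\iota_w)(\bar\theta^k\wedge\iota_{\bar w}).
$$
Applied to $P_s$, the three terms give $\ii(s\,\p\dbar\psi-d\bar w\wedge\p\psi)$, $\ii(s\,\p\dbar\psi+dw\wedge\dbar\psi)$ and $\omega\wedge\psi$. Their sum is $\frac{\p}{\p s}P_s$.
\end{proof}

\section{The proof of Theorems \ref{thmA} and \ref{thmE} on compact manifolds}

Let $k=q+1$. On $\hT\oplus\overline{\hT}$ consider the antilinear map $J(X+\bar Z)=\bar X-Z$. Since $J^2=-1$, it is a quaternionic structure. Let $\cX_{\mathbb H}$ be the set of nonzero $2k$-vectors
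$$
\tau=(-\ii)^k\,Y_1\wedge JY_1\wedge\dots\wedge Y_k\wedge JY_k,\qquad Y_j=X_j+\bar Z_j ,
$$
and let $\cX_{\C}$ be the subset where all $Z_j=0$. A real $(k,k)$-form is positive exactly when it is nonnegative on $\cX_\C$.

The pairing $\langle[\theta_1\wedge\dots\wedge\theta_k],\tau\rangle$ is the determinant of the matrix with blocks
$$
\begin{pmatrix}\theta_a(X_j)&-\theta_a(Z_j)\\ \overline{\theta_a(Z_j)}&\overline{\theta_a(X_j)}\end{pmatrix}.
$$
This is the complex form of a quaternionic matrix, so its determinant is nonnegative. Hence real $(k,k)$-forms are real on $\cX_{\mathbb H}$, and strongly positive ones are nonnegative. A quaternionic matrix of rank $k$ has an invertible $k\times k$ submatrix, so $\Omega=(\omega+[dw])^k$ is strictly positive on $\cX_{\mathbb H}$.

Modulo positive scalars, $\cX_\C$ and $\cX_{\mathbb H}$ are bundles of complex and quaternionic Grassmannians, and so have compact fibres. Both are preserved by $\widehat\nabla$-parallel transport.

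\begin{lemma}\label{null}
Assume either $\cH_r$ with $r=\min\{p,q+1\}$ and put $\cX=\cX_\C$, or \eqref{sos} and put $\cX=\cX_{\mathbb H}$. If a real $(k,k)$-form $\Psi$ on $\hT_x$ is nonnegative on $\cX_x$ and vanishes at $\tau\in\cX_x$, then $\langle\KB(\Psi),\tau\rangle\ge0$.
\end{lemma}

\begin{proof}
For $B\in\End(T'_xM)$ the function $z\mapsto\langle\Psi,e^{zB+\bar z\bar B}\tau\rangle$ has a minimum at $z=0$. Therefore
\begin{equation}\label{var}
\langle\Psi,(B+\bar B)\tau\rangle=0,\qquad\langle\Psi,B\bar B\tau\rangle\ge0 .
\end{equation}
In particular the Ricci term of $\KB$ drops out.

In the first case $\tau$ corresponds to a decomposable $k$-vector $\xi$, spanning a subspace $\widehat W\subset\hT_x$. By \eqref{var} the Hermitian form $B\mapsto\Psi(B\xi)$ is semipositive, so it equals $\sum_b|\tr(A_bB)|^2$ for some $A_b$. Let $W$ be the projection of $\widehat W$ to $T'_xM$, and let $W_0=\widehat W\cap T'_xM$. Then $W_0\subset W$, $\dim W\le q+1$ and $\dim W_0\ge q$.

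If $B(W)\subset W_0$, then $B\xi\in\C\xi$, so $\tr(A_bB)=0$ for every $b$. Taking $B=X\otimes\theta$ with $X\in W_0$, or with $\theta|_W=0$, we find
$$
A_b(W_0)=0,\qquad\im A_b\subset W .
$$
Thus $\rk A_b\le\min\{m-q,q+1\}=r$ and $\rk A_b^2\le\dim W/W_0\le1$. The claim follows from \eqref{pair}.

In the second case, polarization of \eqref{sos} gives
$$
R_{i\bar jl\bar k}=\sum_a(B_a)^k_i\overline{(B_a)^l_j}+\sum_b(S_b)_{il}\overline{(S_b)_{jk}}.
$$
The first sum contributes $\sum\langle\Psi,B_a\bar B_a\tau\rangle\ge0$. For a term $S$ of the second sum, define $\sigma e_i=\sum S_{il}\bar e_l$, extended by zero on the other summands. Let $E_{ik}$ be the matrix unit sending $e_i$ to $e_k$. On multivectors,
\begin{equation}\label{fierz}
\sum S_{il}\overline{S_{jk}}\,E_{ik}\bar E_{jl}=-\tfrac12(\sigma\bar\sigma+\bar\sigma\sigma)+\tfrac12N .
\end{equation}
Here the products are products of derivations, and $N$ is the derivation induced by the endomorphism $\sigma\circ\bar\sigma+\bar\sigma\circ\sigma$. Indeed, $N$ cancels the terms in which $\sigma$ and $\bar\sigma$ act on the same factor. The remaining terms of $\sigma\bar\sigma$ replace a pair $(e_i,\bar e_j)$ by $(\bar e_l,e_k)$, and exchanging these two vectors gives the sign.

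The endomorphisms $z\sigma-\bar z\bar\sigma$ and $\sigma\circ\bar\sigma+\bar\sigma\circ\sigma$ commute with $J$, so their exponentials preserve $\cX_{\mathbb H}$. As in \eqref{var}, this gives $\langle\Psi,N\tau\rangle=0$ and $-\langle\Psi,(\sigma\bar\sigma+\bar\sigma\sigma)\tau\rangle\ge0$. Now apply \eqref{fierz}.
\end{proof}

\begin{lemma}\label{support}
Under either hypothesis of Lemma \ref{null}, let $P$ solve \eqref{Peq} and set
$$
f(x,t)=\max_{\tau\in\cX_x}\frac{-\langle P,\tau\rangle}{\langle\Omega,\tau\rangle}.
$$
Near each point where $f>0$ there is a smooth function $\tilde f\le f$, equal to $f$ at that point, which satisfies there
\begin{equation}\label{sub}
\Big(\frac\p{\p t}-\Delta\Big)\tilde f\le C(|\nabla\tilde f|+\tilde f),\qquad C=C(m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ attain the maximum at $(x_0,t_0)$. Extend it by $\widehat\nabla$-parallel transport along the geodesics from $x_0$, independently of $t$, and put $\tilde f=-\langle P,\tau\rangle/\langle\Omega,\tau\rangle$. The powers of $\omega$ are parallel and harmonic, so $\KB(\Omega)=0$. Lemma \ref{null}, applied to $P+f\Omega$, gives at $(x_0,t_0)$
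$$
\Big(\frac\p{\p t}-\Delta\Big)\big(\tilde f\,\langle\Omega,\tau\rangle\big)=-\langle\KB(P),\tau\rangle\le0 .
$$
Since $\nabla\Omega=0$, both $\widehat\nabla\Omega$ and $\widehat\Delta\Omega$ are bounded by dimensional constants. This gives \eqref{sub}.
\end{proof}

Let $M$ be compact and suppose that $f\le0$ at $t=0$. By \eqref{sub}, $e^{-(C+1)t}f$ has no positive maximum on $M\times[0,t_1]$ for any $t_1$. So $P$ stays nonnegative on $\cX$. In view of \eqref{PQ}, the case $s>0$ shows that $\cH_r$ is sufficient in Theorem \ref{thmB}. The case $s=0$ proves the assertions about initial values in Theorems \ref{thmA} and \ref{thmE}. For a solution on $M\times(0,T)$, start at a time $t_0>0$ and let $t_0\to0$.

\begin{remark}\label{pos}
The same argument applies to $\psi$ itself, with $T'M,\nabla,\omega^q$ in place of $\hT,\widehat\nabla,\Omega$. Then $W=W_0$ has dimension $q$. So on a compact manifold, positivity of $(q,q)$-forms is preserved if $R(A)\ge0$ whenever $A^2=0$ and $\rk A\le q$. Strict positivity is then preserved too, because $\omega^q$ is a solution.
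\end{remark}

\section{Nearly flat metrics and the proof of Theorem \ref{thmB}}

On $\C^m$ write $z^\flat=\sum\bar z^kdz^k$ and $\Delta_0=\sum\p_k\p_{\bar k}$, and let $H(z,t)=(\pi t)^{-m}e^{-|z|^2/t}$. For a real function $F$ let $\cR^F$ be the K\"ahler curvature tensor with components $F_{i\bar jk\bar l}$. The metric with potential $\Phi$ has curvature
\begin{equation}\label{curv}
R_{i\bar jk\bar l}=-\Phi_{i\bar jk\bar l}+g^{a\bar b}\Phi_{ik\bar b}\Phi_{a\bar j\bar l}.
\end{equation}
For the flat metric, the frame $\p_k+\bar z^k\p_w$, $\p_w$ and its dual coframe $dz^k$, $dw-z^\flat$ are $\widehat\nabla$-parallel. In this frame \eqref{Peq} is the scalar heat equation for each component.

We consider compact K\"ahler manifolds $(M_\ep,g_\ep)$, $\ep\to0$, whose curvature and its covariant derivatives are bounded uniformly in $\ep$. Each is assumed to have a holomorphic chart $\{|z|<2\ep^{-1/4}\}$ in which $g_\ep$ is uniformly equivalent to the flat metric and has a potential
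\begin{equation}\label{fam}
\Phi_\ep=|z|^2-\ep F+\ep^{3/2}F_\ep .
\end{equation}
Here $F$, $F_\ep$ and each of their derivatives grow at most polynomially, uniformly in $\ep$. Let $\chi_\ep(z)=\chi(\ep^{1/4}z)$, where $\chi$ is a cut-off function supported in $|z|<2$ and equal to $1$ on $|z|\le1$.

Let $\psi_\ep$ solve \eqref{heat}, and suppose that at $t=0$
\begin{equation}\label{exp}
\psi_\ep=\chi_\ep(\psi^0+\ep\psi^1)+O(\ep^{3/2})\quad\text{in every }C^l,
\end{equation}
where $\psi^0,\psi^1$ have Schwartz coefficients. Extend $\psi^0$ by the flat heat equation, and $\psi^1$ by the inhomogeneous heat equation formed by the terms of order $\ep$ in \eqref{heat}. Both remain Schwartz, and $\chi_\ep(\psi^0+\ep\psi^1)$ solves \eqref{heat} up to $O(\ep^{3/2})$ in every $C^l$. The maximum principle, applied to its difference from $\psi_\ep$ and to the covariant derivatives of this difference, shows that \eqref{exp} holds for $0\le t\le1$. Consequently, locally and with all derivatives,
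$$
P_{s+t}(\psi_\ep(t))=P^0+\ep P^1+O(\ep^{3/2}).
$$

\begin{lemma}\label{first}
Let $\xi$ be a decomposable $(q+1)$-vector field which is parallel for the flat $\widehat\nabla$. Suppose that at $t=0$ the Hermitian form $P^0$ is semipositive and $P^0(\xi)\equiv P^1(\xi)\equiv0$. Then $P^0(\xi)\equiv0$ for all $t$, and
\begin{equation}\label{duh}
P^1(\xi)(x,t)=\int_0^t\!\!\int_{\C^m}H(x-z,t-t')\,(\cK_{\cR^F}P^0)(\xi)(z,t')\,dz\,dt' .
\end{equation}
If this number is negative, then $P_{s+t}(\psi_\ep(t))$ is not positive for small $\ep$.
\end{lemma}

\begin{proof}
The components of $P^0$ in the parallel frame solve the heat equation. So $P^0$ stays semipositive and $P^0(\xi)\equiv0$. By the Cauchy-Schwarz inequality, the polarization $P^0(\xi',\bar\xi)$ vanishes identically for every $\xi'$.

Differentiate \eqref{Peq} at $\ep=0$ and evaluate on $\xi$. The first variation of the connection acts on only one argument of $P^0$ at a time. Thus the terms coming from the variation of $\widehat\Delta$, as well as the Ricci term, are combinations of the functions $P^0(\xi',\bar\xi)$ with $\xi'$ parallel, their conjugates and their derivatives. All of these vanish. By \eqref{curv} there remains
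$$
(\p_t-\Delta_0)\big(P^1(\xi)\big)=(\cK_{\cR^F}P^0)(\xi).
$$
Both sides are Schwartz, so Duhamel's formula applies.
\end{proof}

We shall use two facts of linear algebra.

\smallskip
(L1) \emph{If $A\ne0$, $\rk A^2\le1$ and $\rk A\le d\le m+1-\rk A$, there is a subspace $W\supset\im A$ of dimension $d$ with $\rk(A|_W)\le1$.} Indeed, take a line $\ell\subset\im A$ containing $\im A^2$, and choose $W$ between $\im A$ and $A^{-1}(\ell)$.

\smallskip
(L2) \emph{If a decomposable $\zeta$ spans $W$ and $\im N\subset W\subset\ker N$, there is a form $\alpha$ with $\alpha(\zeta)=0$ and $\alpha(B\zeta)=\tr(NB)$ for all $B$.} Indeed, $B\zeta\in\C\zeta$ only if $B(W)\subset W$, and then $\tr(NB)=0$.

\begin{proof}[Proof of Theorem \ref{thmB}]
It remains to prove that $\cH_r$ is necessary. Suppose that at some point $R(A)<0$, where $\rk A\le\min\{p,q+1\}$ and $\rk A^2\le1$. The assertion is scale invariant, so we may use the metrics $g_\ep=\ep^{-1}g$. In rescaled K\"ahler normal coordinates at that point they satisfy \eqref{fam}, with $\cR^F\equiv R$.

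Take $W$ from (L1) with $d=q+1$, spanned by $\zeta$. Write $A=N+a\otimes x^\flat$ with $a\in W$, $x\in\C^m$ and $N|_W=0$, and let $\alpha$ be given by (L2). Choose a holomorphic $q$-form $\beta$ with affine coefficients such that $\p\beta=\alpha$ and $(\theta\wedge\beta(x))(\zeta)=-\theta(a)$ for all covectors $\theta$. Since $\ii\p\dbar\Phi_\ep=\omega_\ep$, direct expansion gives
\begin{equation}\label{square}
P_1\big(e^{-\Phi_\ep}[\beta]\big)=e^{-\Phi_\ep}\big[\alpha+(dw-\p\Phi_\ep)\wedge\beta\big].
\end{equation}
Let $\psi_\ep(0)=\chi_\ep e^{-\Phi_\ep}[\beta]+\ep^2\omega_\ep^q$. The errors due to $\chi_\ep$ are exponentially small, so $P_1(\psi_\ep(0))$ is positive for small $\ep$.

Let $\xi$ be the image of $\zeta$ under $X\mapsto X+z^\flat(X)\p_w$, and put $\gamma=\alpha+(dw-z^\flat)\wedge\beta$. Then $\gamma(\xi)\equiv0$, so by \eqref{square} Lemma \ref{first} applies with $s=1$. At $z=x$,
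$$
\gamma(B\xi)=\alpha(B\zeta)-\big((x^\flat\circ B)\wedge\beta\big)(\zeta)=\tr(NB)+x^\flat(Ba)=\tr(AB).
$$
By \eqref{pair} and \eqref{duh}, $P^1(\xi)(x,t)=te^{-|x|^2}R(A)+o(t)$. This is negative for small $t$, so the implication in the theorem fails.
\end{proof}

\section{The proof of Theorems \ref{thmC} and \ref{thmD}(a)}

We first prescribe the linearized curvature along a segment. Let $I=\cR^{|z|^4/2}$, so that $I(A)=|A|^2+|\tr A|^2$. For $u\in\C^m$ let $R^u$ be the K\"ahler curvature tensor with $R^u(A)=|u^\flat(Au)|^2$.

\begin{lemma}\label{realize}
Let $R$ be a K\"ahler curvature tensor on $\C^m$, and let $x\ne0$, $\kappa>0$ and $0\le\eta\in C_c^\infty(\C^m)$. There are a real $G\in C^\infty_c(\C^m)$ and $c>0$ such that $I+\cR^G$ lies in $\mathcal U_R$ everywhere and equals $c(\eta R+\kappa I)$ on the segment $[-x,x]$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth function which is $0$ on $(-\infty,0]$, positive on $(0,\infty)$ and $1$ on $[1,\infty)$. For a unit vector $u$ let $h_u$ be the function on $\mathbb R$ with vanishing $3$-jet at $0$ and
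$$
h_u''''(y)=\vartheta\big(y^2-(\operatorname{Re}u^\flat(x))^2\big).
$$
Put $F_0(z)=\int_{|u|=1}h_u(\operatorname{Re}u^\flat(z))\,du$. Then
$$
\cR^{F_0}(z)=\frac1{16}\int_{|u|=1}h_u''''(\operatorname{Re}u^\flat(z))\,R^u\,du .
$$
This vanishes on $[-x,x]$. Elsewhere the weight is positive for an open set of $u$, so $\cR^{F_0}$ is positive definite.

The functions $h_u''''-1$ are bounded and supported in a fixed interval. Hence $F_0=c_0|z|^4+E$, where $c_0>0$ and $|\nabla^lE|=o(|z|^{4-l})$ at infinity for $l\le4$. Cutting off $E$ at a large radius, we may assume in addition that $F_0=c_0|z|^4$ outside a compact set.

Choose unitary coordinates with $x$ on the real $z^1$-axis. In the polynomial $\frac14\sum R_{i\bar jk\bar l}z^i\bar z^jz^k\bar z^l$, replace each factor $(z^1)^a(\bar z^1)^b$ by
$$
(-1)^b\tbinom{a+b}a^{-1}(z^1-\bar z^1)^{a+b}.
$$
This does not change the part of bidegree $(2,2)$. So the resulting real quartic $f$ has $\cR^f=R$, and it vanishes to fourth order on the axis. Thus $F_1=\eta f+\frac\kappa2|z|^4$ has $\cR^{F_1}=\eta R+\kappa I$ on the axis.

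It follows that $\cR^{F_1}\in\mathcal U_R$ outside a compact set disjoint from the axis. On that compact set $\cR^{F_0}$ is positive definite. So $\cR^{F_0+\delta F_1}\in\mathcal U_R$ everywhere for small $\delta>0$. A positive multiple of $F_0+\delta F_1$ has the form $\frac12|z|^4+G$ with $G$ compactly supported.
\end{proof}

For such a $G$ and small $\ep$, the potential
\begin{equation}\label{FS}
\Phi_\ep=\ep^{-1}\log(1+\ep|z|^2)-\ep G
\end{equation}
defines a K\"ahler metric $g_\ep$ on $\CP^m$. These metrics satisfy the assumptions of Section 4 with $F=\frac12|z|^4+G$. The curvature is $\ep I$ off the support of $G$ and $\ep(I+\cR^G)+O(\ep^2)$ on it. So it lies in $\mathcal U_R$ for small $\ep$.

\begin{corollary}\label{strict}
For $m\ge2$ there is a K\"ahler metric on $\CP^m$ which satisfies $\cH_r$ for all $r$ but not $\cC_2$.
\end{corollary}

\begin{proof}
The form $(I-\sum_iR^{e_i})(A)=|\tr A|^2+\sum_{i\ne j}|A^i_j|^2$ vanishes only on traceless diagonal matrices. A nonzero one has $\rk A^2\ge2$. By compactness, $R=(1-\delta)I-\sum R^{e_i}$ satisfies $\cH_m$ for small $\delta>0$, while it is negative on $\operatorname{diag}(1,-1,0,\dots,0)$. Use \eqref{FS} with $\eta(0)=1$ and $\kappa<\delta$.
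\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $R(A)<0$, where $\rk A\le\min\{p,q\}$ and $\rk A^2\le1$. If $A^2=0$, add to $A$ a small multiple of $X\otimes X^\flat$ with $0\ne X\in\im A$. So we may assume that $\rk A^2=1$.

Take $W_0$ from (L1) with $d=q$, spanned by $\zeta_0$. Since $\dim\ker A\ge q$ and $A|_{W_0}\ne0$, there is $v\in\ker A\setminus W_0$. Hence we can write
$$
A=N+a\otimes x^\flat,\qquad a\in W_0,\quad N|_{W_0}=0,\quad x^\flat(v)=-1 .
$$
Then $x\neq0$ and $Nv=a$. Let $\alpha$ be the $q$-form given by (L2) for $\zeta_0$ and $N$, and put $\zeta=v\wedge\zeta_0$. For every covector $\theta$,
\begin{equation}\label{theta}
(\theta\wedge\alpha)(\zeta)=-\alpha\big((v\otimes\theta)\zeta_0\big)=-\theta(a).
\end{equation}

Put $A_z=N+a\otimes z^\flat$, so that $A_x=A$. Choose $\eta\ge0$ with $\eta(x)=1$, supported where $R(A_z)<0$, and then choose $\kappa$ small. The function $F=\frac12|z|^4+G$ of Lemma \ref{realize} then satisfies
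\begin{equation}\label{neg}
\int_0^1\cR^F(\lambda x)(A_{\lambda x})\,d\lambda<0 .
\end{equation}
We use the corresponding metrics \eqref{FS}.

Let $\nu$ be a covector with $\nu(v)=1$ and $\nu|_{W_0}=0$. Let $\xi$ be the image of $\zeta$ under $X\mapsto X+(z^\flat+\nu)(X)\p_w$; it is parallel. The linear functional $\alpha'\mapsto(\nu\wedge\alpha')(\zeta)=\alpha'(\zeta_0)$ is nonzero and vanishes at $\alpha$. So for $y$ near $0$ there are $q$-forms $\alpha_y$, smooth in $y$, with $\alpha_0=\alpha$ and $((y^\flat+\nu)\wedge\alpha_y)(\zeta)=0$.

Let $\rho\ge0$ be smooth, supported near $0$ and of integral $1$. Take the strictly positive initial value
$$
\psi_\ep(y,0)=\rho(y)[\alpha_y]+\ep^2\omega_\ep^q .
$$
With $s=0$ we have $P^1=0$ at $t=0$, and
\begin{equation}\label{flatP}
P^0(z,t)=\int H(z-y,t)\rho(y)\,[\gamma_y]\,dy,\qquad\gamma_y=(dw-z^\flat+y^\flat)\wedge\alpha_y .
\end{equation}
By the choice of $\alpha_y$ we have $\gamma_y(\xi)=0$, so Lemma \ref{first} applies. By \eqref{theta},
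$$
\gamma_0(B\xi)=\alpha(B\zeta_0)-\big((z^\flat\circ B)\wedge\alpha\big)(\zeta)=\tr(A_zB).
$$
As $\rho$ tends to the Dirac mass at $0$, \eqref{pair} and \eqref{duh} therefore give
$$
\frac{P^1(\xi)(x,t)}{tH(x,t)}\longrightarrow\frac1t\int_0^t\!\!\int\frac{H(x-z,t-t')H(z,t')}{H(x,t)}\,\cR^F(z)(A_z)\,dz\,dt' .
$$
The quotient of heat kernels is a Gaussian probability density with mean $t'x/t$ and variance $O(t)$. So as $t\to0$ the right side tends to the integral in \eqref{neg}. Choosing $t$, then $\rho$, then $\ep$, we obtain a violation of \eqref{lyh}. The last assertion of the theorem follows from Remark \ref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(a)]
Here $2\le r\le m/2$. By Theorem \ref{thmC}, it suffices to find $R$ which fails $\cH_r$ but is nonnegative on
$$
\Sigma=\{A:\rk A<r\ \text{ or }\ A^2=0\}.
$$
Let $N=\sum_{j=1}^{r-1}e_{2j}\otimes e_{2j+1}^\flat$ and $A_0=e_1\otimes e_1^\flat+N$. Then $\rk A_0=r$ and $\rk A_0^2=1$.

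The span $L$ of $A_0$ and $A_0^*$ meets $\Sigma$ only at $0$. Indeed, if $a+b\ne0$, then $aA_0+bA_0^*$ has nonzero trace and rank at least $r$. Moreover $A_0-A_0^*$ is normal and has rank $2r-2\ge r$.

We claim that any $A$ such that $u^\flat(Au)$ vanishes on $Z=\{u:u^\flat(A_0u)=0\}$ belongs to $L$. Write $u=(u_1,u')$ and $n(u')=u^\flat(Nu)$, so that $Z=\{|u_1|^2+n(u')=0\}$. The set $Z'$ where $n(u')$ is real and negative is a nonempty smooth open piece of the irreducible real quadric $\operatorname{Im}n=0$. So every polynomial in $u',\bar u'$ which vanishes on $Z'$ is divisible by $\operatorname{Im}n$.

Varying the argument of $u_1$ shows that the coefficients of $u_1$ and of $\bar u_1$ in $u^\flat(Au)$ which are linear in $u',\bar u'$ vanish on $Z'$, hence identically. Then $u^\flat(Au)-A^1_1\,u^\flat(A_0u)$ depends only on $u'$ and vanishes on $Z'$. It is therefore a constant multiple of $\operatorname{Im}n=\operatorname{Im}u^\flat(A_0u)$. This proves the claim.

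Consequently a finite sum $R'$ of tensors $R^u$ with $u\in Z$ has kernel exactly $L$. By compactness, $R=R'-\delta I$ is nonnegative on $\Sigma$ for small $\delta>0$, and $R(A_0)<0$.
\end{proof}

\section{The case $p=m-1$ under the condition $\cC_1$}

For $q=1$, Theorem \ref{thmC} gives no obstruction under $\cC_1$. We shall instead change the metric many times, in smaller and smaller neighborhoods of one point, and let the effects accumulate.

For $n\ge2$ let $\mathcal F_n$ be the set of real functions $F$ on $\C^n$, smooth away from $0$, such that $\cR^F$ satisfies $\cC_1$ away from $0$ and
$$
F(\lambda z)=\lambda^2\big(F(z)+h(z)\log\lambda\big)\qquad(\lambda>0)
$$
for some quadratic form $h$. Then $\cR^F$ is homogeneous of degree $-2$. The derivatives of $F$ of order at most four are locally integrable and agree with the distributional ones. Put
$$
\langle\cR^F\rangle=\pi^{-n}\int_{\C^n}\cR^Fe^{-|z|^2}dz ,
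$$
and let $\mathcal A_n$ be the closure of the set of these averages. It is a unitarily invariant cone. For $A\in\End(\C^4)$ define $\tilde A$ on $\C^9=\C^4\oplus\C^4\oplus\C$ by $\tilde A(v_1,v_2,y)=(Av_2,0,0)$.

\begin{lemma}\label{cones}
{\rm(i)} Extension by zero maps $\mathcal A_n$ into $\mathcal A_m$ for $m\ge n$.

{\rm(ii)} Every Hermitian form $C$ on $\End(\C^4)$ which is nonnegative on matrices of rank one is a limit of forms $A\mapsto R(\tilde A)$ with $R\in\mathcal A_9$.
\end{lemma}

\begin{proof}
(i) Pull $F\in\mathcal F_n$ back to $\C^m$ by the orthogonal projection, and average its rotations against a smooth probability density on $\mathsf U(m)$. The result is smooth away from $0$, and it lies in $\mathcal F_m$ because $\cC_1$ is convex and unitarily invariant. As the density concentrates at the identity, the Gaussian average tends to the extension of $\langle\cR^F\rangle$.

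(ii) We may assume that $C>0$ on matrices of rank one. Let $R^C$ be the K\"ahler curvature tensor on $\C^4\oplus\C^4$ whose components $R^C_{i\bar jl\bar k}$, for $i,j$ in the first summand and $l,k$ in the second, are those of $C$. The other components are given by symmetry or are zero. Let $I_1,I_2$ be the tensors $I$ of the two summands. The bisectional curvature of $I_1+I_2$ vanishes only on pairs of vectors lying in different summands, and on these that of $R^C$ is positive. So for large $b$ the tensor $R_0=R^C+b(I_1+I_2)$ satisfies $\cC_1$, and $R_0(\tilde A)=C(A)$.

By Lemma \ref{realize} there is $G\in C_c^\infty(\C^8)$ such that $I+\cR^G$ has positive bisectional curvature and equals $c(R_0+\kappa I)$ at $0$. For $z=(u,y)\in\C^8\times\C$ and small $\sigma>0$ put
$$
F(z)=|z|^2\log|z|^2+\sigma^4|y|^2G\Big(\frac u{\sigma y}\Big),
$$
where the last term is taken to be $0$ for $y=0$. For $y\ne0$ we have $F=|y|^2\varphi(u/y)+|z|^2\log|y|^2$, where
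$$
\varphi(v)=(1+|v|^2)\log(1+|v|^2)+\sigma^4G(v/\sigma).
$$
The term $|z|^2\log|y|^2$ does not contribute to $\cR^F$. The chain rule gives $\p_X\p_Y\big(y\varphi(u/y)\big)=y^{-1}\varphi_{X'Y'}$, where $X'=X_u-X_y\,u/y$. Using this and its conjugate, we get
\begin{equation}\label{persp}
\cR^F_{X\bar XY\bar Y}(u,y)=|y|^{-2}\,\cR^\varphi_{X'\bar X'Y'\bar Y'}(u/y).
\end{equation}
Now $\cR^\varphi(v)=I+\cR^G(v/\sigma)+O(|v|^2)$. So $\cR^F$ satisfies $\cC_1$ on the support of the term involving $G$, if $\sigma$ is small. Formula \eqref{persp} with $G=0$ and $u=0$, together with unitary invariance, gives the same for $|z|^2\log|z|^2$ everywhere. Thus $F\in\mathcal F_9$.

The function $F_\lambda(u,y)=\lambda^2F(u,\lambda y)$ also lies in $\mathcal F_9$. The restriction of $\langle\cR^{F_\lambda}\rangle$ to $\C^8$ is
$$
\pi^{-9}\int\cR^F(u,y)|_{\C^8}\;e^{-|u|^2-|y|^2/\lambda^2}du\,dy .
$$
By \eqref{persp} and homogeneity, $\cR^F(u,y)|_{\C^8}=c|y|^{-2}(R_0+\kappa I)+O(|u||y|^{-3})$. Hence as $\lambda\to\infty$ the restriction equals $c'\log\lambda\,(R_0+\kappa I)+O(1)$, with $c'>0$. Divide by $c'\log\lambda$, let $\lambda\to\infty$, and then let $\kappa\to0$.
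\end{proof}

The next lemma describes one change of the metric. Its constants are independent of the manifold, which is what allows it to be iterated.

\begin{lemma}\label{step}
Let $F\in\mathcal F_m$ and $R=\langle\cR^F\rangle$. There are $C,\ep_0>0$, depending only on $F$, with the following property. Let $(M^m,g)$ be a compact K\"ahler manifold with positive bisectional curvature, and fix a unitary frame at $x\in M$. Let $\Psi$ solve \eqref{heat} on $M\times[0,1]$, with $\Psi(0)=0$ on a neighborhood $U$ of $x$. Put $S=1+\sup_t|\Psi(x,t)|$.

For $0<\ep<\ep_0$ there is a K\"ahler metric $g'$ with positive bisectional curvature, equal to $g$ outside $U$, such that the solution $\Psi'$ for $g'$ with $\Psi'(0)=\Psi(0)$ satisfies, in a $g'$-unitary frame at $x$,
$$
\sup_t\big|\Psi'(x,t)-(1+\ep\,\KB_R)\Psi(x,t)\big|\le C\ep^2S .
$$
\end{lemma}

\begin{proof}
We fix $\ep$ and let a parameter $\delta$ tend to $0$. The constants $C,c$ depend only on $F$. The symbols $O$ and $o$ refer to $\delta\to0$ and may depend on all the data.

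Take holomorphic normal coordinates $z$ at $x$, adapted to the frame. Let $\chi$ be a cut-off function equal to $1$ near $x$, with small support in $U$. Extend $|z|^2$ from that support to a smooth function on $M$ with values in $[0,\frac12]$ which vanishes only at $x$. Put
$$
d=(|z|^2+\delta^2)^{1/2},\qquad\mu=\frac{\ep}{\log\delta^{-2}} .
$$
Note that a quantity which is $O(d^{-1})$, and tends to $0$ locally uniformly on $M\setminus\{x\}$, is $o(1)d^{-3/2}$ uniformly on $M$.

\emph{The metric.} A subscript $\delta$ denotes convolution with a fixed nonnegative mollifier at scale $\delta$. The tensor $\cR^{F_\delta}$ satisfies $\cC_1$. Moreover $|\nabla^2F_\delta|\le C(1+|\log d|)$ and $|\nabla^lF_\delta|\le Cd^{2-l}$ for $l=3,4$. Let
$$
\omega'=\omega-\mu\ii\,\p\dbar(\chi F_\delta).
$$
For small $\delta$ we have $|g'-g|\le C\ep$, and $g'\to g$ smoothly away from $x$. If $\Phi$ is a potential of $g$, then by \eqref{curv}
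$$
R'_{X\bar XY\bar Y}\ge-\Phi_{X\bar XY\bar Y}+\mu(F_\delta)_{X\bar XY\bar Y}>0
$$
on a neighborhood of $x$ independent of $\delta$. So $g'$ has positive bisectional curvature on $M$ for small $\delta$.

Near $x$ we write forms in the unitary frame obtained from the coordinate frame by the inverse square root of the matrix of the metric. This identifies the bundles of forms for $g$ and $g'$ isometrically. To first order in $g'-\mathrm{id}$, the connection matrix in this frame is $\frac12(\p g'-\dbar g')$, whose Euclidean divergence is zero. Hence near $x$
\begin{equation}\label{op}
-\Delta'_{\dbar}=\Delta_0+\mu\,\KB_{\cR^{F_\delta}}+a_2\cdot\nabla^2+a_1\cdot\nabla+a_0 ,
\end{equation}
where $\nabla$ is Euclidean and
$$
|a_2|\le C\ep+O(d^2),\qquad|a_1|\le C\mu d^{-1}+O(d),\qquad|a_0|\le C\ep\mu d^{-2}+O(1).
$$
Also $|R'|\le C\mu d^{-2}+O(1)$ on $M$.

\emph{An approximate solution.} The tensor $\cR^F-(m-1)|z|^{-2}R$ has mean zero on spheres, and $\Delta_0\log|z|^2=(m-1)|z|^{-2}$. Solving the Poisson equation on the sphere, we find a curvature tensor field $\Theta=-R\log|z|^2+\Theta^0$, with $\Theta^0$ homogeneous of degree $0$, such that $\Delta_0\Theta=-\cR^F$. Then $\Delta_0\Theta_\delta=-\cR^{F_\delta}$, and
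$$
\mu|\Theta_\delta|\le C\ep,\qquad|\nabla^l\Theta_\delta|\le Cd^{-l}\quad(l=1,2),\qquad\mu\Theta_\delta(0)\to\ep R .
$$
Let $\widetilde\Psi=\Psi+\mu\chi\,\KB_{\Theta_\delta}\Psi$. Its initial value is $\Psi(0)$. When \eqref{op} is applied to it, the terms $\mu\,\KB_{\Delta_0\Theta_\delta}\Psi$ and $\mu\,\KB_{\cR^{F_\delta}}\Psi$ cancel. The other terms, and $\p_t\widetilde\Psi$, are bounded by $C\ep\mu d^{-2}|\Psi|+O(d^{-1})$, and $|\Psi|\le S+O(d)$. Away from $x$ the error tends to $0$. Thus on $M\times[0,1]$
$$
|(\p_t+\Delta'_{\dbar})\widetilde\Psi|\le C\ep S\mu d^{-2}+o(1)d^{-3/2}.
$$

\emph{The error.} Let $E=\Psi'-\widetilde\Psi$ and $e=\sup|E|$. By Kato's inequality there is $K$, independent of $\delta$, such that where $E\ne0$
$$
(\p_t-\Delta'-K)|E|\le C(e+\ep S)\mu d^{-2}+o(1)d^{-3/2}.
$$
Near $x$ the function $\log d^2$ is plurisubharmonic, and $\Delta_0\log d^2\ge d^{-2}$. So $b=-\mu\log d^2$, which takes values in $[0,\ep]$, satisfies
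$$
(\p_t-\Delta'-K)b\ge c\mu d^{-2}-o(1)d^{-3/2}.
$$
Similarly $b_1=e^{K't}(2-d^{1/2})$ satisfies $(\p_t-\Delta'-K)b_1\ge cd^{-3/2}$ for a large $K'$ independent of $\delta$. The maximum principle gives
$$
|E|\le C(e+\ep S)\,b+o(1)(1+e)\,b_1 .
$$
Hence $e\le C\ep(e+\ep S)+o(1)(1+e)$. For $\ep_0$ and $\delta$ small this yields $e\le C\ep^2S$. Since $\widetilde\Psi(x,t)\to(1+\ep\,\KB_R)\Psi(x,t)$ uniformly in $t$, the lemma follows.
\end{proof}

Let $\mathcal S_m$ be the semigroup of operators on the real $(2,2)$-forms of $\C^m$ generated by the positive scalars, $\mathsf U(m)$, and the operators $e^{t\KB_R}$ with $t\ge0$ and $R\in\mathcal A_m$. Let $\mathcal T$ be the set of all operators $\iota^*S\pi^*$ on the $(2,2)$-forms of $\C^4$. Here $m$ is arbitrary, $S\in\mathcal S_m$, and $\iota:\C^4\to\C^m$ and $\pi:\C^m\to\C^4$ are any linear maps.

\begin{lemma}\label{semi}
Each element of $\mathcal T$ can be represented in every sufficiently large dimension $m$. The closure $\overline{\mathcal T}$ is a semigroup. It contains $e^{t\cK_C}$ for all $t\ge0$ and all $C$ as in Lemma \ref{cones}{\rm(ii)}.
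\end{lemma}

\begin{proof}
Let $\mathrm{in}$ be the inclusion of a coordinate subspace $\C^n\subset\C^m$, and $\mathrm{pr}$ the orthogonal projection onto it. By Lemma \ref{cones}(i), each $S\in\mathcal S_n$ has an extension $\tilde S\in\mathcal S_m$ with $\tilde S\,\mathrm{pr}^*=\mathrm{pr}^*S$ and $\mathrm{in}^*\tilde S=S\,\mathrm{in}^*$. This proves the first assertion.

A product of two elements of $\mathcal T$ has the form $\iota^*S_2L^*S_1\pi^*$, with $S_j\in\mathcal S_{m_j}$ and $L:\C^{m_2}\to\C^{m_1}$ linear. Every contraction is a block of a unitary matrix. So $L=c\,\mathrm{pr}_1U\,\mathrm{in}_2$ for some $c>0$ and $U\in\mathsf U(m_1+m_2)$. Then
$$
S_2L^*S_1=c^4\,\mathrm{in}_2^*\,\tilde S_2U^*\tilde S_1\,\mathrm{pr}_1^* ,
$$
which shows that $\mathcal T$ is a semigroup.

Let $R\in\mathcal A_9$, and take $\iota(v)=(v,\lambda v,0)$ and $\pi(v_1,v_2,y)=v_2/\lambda$ with $\lambda>0$. Since $\pi\iota=\mathrm{id}$,
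$$
\exp(t\,\iota^*\KB_R\,\pi^*)=\lim_{j\to\infty}\big(\iota^*e^{(t/j)\KB_R}\pi^*\big)^j\in\overline{\mathcal T}.
$$
The operator $\iota^*\KB_R\,\pi^*$ is obtained from $\KB_R$ by replacing each endomorphism $B$ by $\pi B\iota$. As $\lambda\to0$, $\lambda\pi B\iota$ tends to the block $B_{21}$ of $B$, and $\tr(AB_{21})=\tr(\tilde AB)$. The Ricci term is only $O(\lambda^{-1})$. Therefore $\lambda^2\iota^*\KB_R\,\pi^*\to\cK_C$, where $C(A)=R(\tilde A)$. Lemma \ref{cones}(ii) completes the proof.
\end{proof}

\begin{lemma}\label{six}
Some element of $\mathcal T$ maps some form $[\theta_1\wedge\theta_2]$ to a form which is not positive.
\end{lemma}

\begin{proof}
The wedge product defines a nondegenerate quadratic form on $\Lambda^2\C^4$. Its null vectors are the decomposable ones, and it identifies $\mathfrak{sl}(4,\C)$ with $\mathfrak{so}(6,\C)$. Let $f_1,\dots,f_6$ be an orthonormal basis, with coordinates $\xi_1,\dots,\xi_6$. Let $B_1=\frac12\mathrm{id}$, which acts on $\Lambda^2\C^4$ as the identity. For $b\ge2$ let $B_b\in\mathfrak{sl}(4,\C)$ act by $f_1\mapsto f_b$ and $f_b\mapsto-f_1$, and by zero on the other basis vectors.

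Write $Af_1=\sum a_bf_b$. Then $a_1=\tr(AB_1)$. For traceless $B$, the trace of the product of the derivations $A$ and $B$ on $\Lambda^2\C^4$ is $2\tr(AB)$. This gives $a_b=-\tr(AB_b)$ for $b\ge2$. If $A=X\otimes\theta$, then $Af_1=X\wedge\iota_\theta f_1$ is decomposable, so $\sum a_b^2=0$. Hence
$$
C(A)=\sum_{b=1}^6h_b|\tr(AB_b)|^2,\qquad h=(1,-1,1,1,1,1),
$$
is nonnegative on matrices of rank one.

The operator $\cK_C-1$ preserves the space of forms $\sum\lambda_a|\xi_a|^2$. It sends $\lambda\in\mathbb R^6$ to the vector whose first entry is $\sum_{b\ge2}h_b\lambda_b$ and whose $b$-th entry is $h_b\lambda_1$ for $b\ge2$. This map is symmetric. Its largest eigenvalue $\sqrt5$ is simple, with eigenvector $u$ below. Exchanging $f_1$ and $f_2$ in the construction gives a form $C'$ with eigenvector $u'$:
$$
u=(\sqrt5,-1,1,1,1,1),\qquad u'=(-1,\sqrt5,1,1,1,1),\qquad u\cdot u'=4-2\sqrt5<0 .
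$$

Let $\Psi=|\xi_3|^2+|\xi_4|^2$. As $t\to\infty$, suitable positive multiples of $e^{t\cK_{C'}}e^{t\cK_C}\Psi$ converge to $-u'$. This form is negative on the decomposable vector $f_3+\ii f_4$. But $\Psi$ is the mean of the two forms $|\xi_3\pm\ii\xi_4|^2$, each of which is of the type $[\theta_1\wedge\theta_2]$. So for large $t$ the operator $e^{t\cK_{C'}}e^{t\cK_C}\in\overline{\mathcal T}$ maps one of them to a form which is not positive. The same holds for nearby elements of $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(b)]
Consider a K\"ahler metric on $\CP^m$ with positive bisectional curvature, a point $x$, and a solution $\psi$ of \eqref{heat} whose initial value is a positive $(1,1)$-form vanishing near $x$. The form
$$
\Psi=\ii\p\dbar\psi+\omega\wedge\psi
$$
solves \eqref{heat}, and $\Psi(1)=Q_1^*(\psi(1),0)$. Let $\mathcal P_m$ be the closure of the set of all the forms $\Psi(x,1)$ obtained in this way, written in arbitrary unitary frames.

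The cone $\mathcal P_m$ contains every $[\theta_1\wedge\theta_2]$. To see this, use \eqref{FS} with $G=0$, $x=0$ and $\psi(0)=\rho\,[\theta_2]$. As in \eqref{flatP}, when $\ep\to0$ the form $\Psi(0,1)$ tends to
$$
\int H(y,1)\rho(y)[y^\flat\wedge\theta_2]\,dy .
$$
Now let $\rho$ concentrate at the point $y\ne0$ with $y^\flat=\theta_1$.

Next, $\mathcal P_m$ is invariant under $\mathcal S_m$. Indeed, a change of the metric near $x$ which keeps $\psi(0)$ fixed also keeps $\Psi(0)$ fixed. So we may apply Lemma \ref{step} $j$ times in succession with $\ep=t/j$. The values at $x$ follow Euler's scheme for the linear equation with matrix $\KB_R$, with an error at most $C\ep^2S$ at each step. As $j\to\infty$ they converge to $e^{t\KB_R}\Psi(x,\cdot)$. Since $\mathcal P_m$ is closed, the invariance holds for all $R\in\mathcal A_m$.

By Lemmas \ref{semi} and \ref{six}, for all large $m$ there is a form
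$$
S\pi^*[\theta_1\wedge\theta_2]=S[\pi^*\theta_1\wedge\pi^*\theta_2]\in\mathcal P_m
$$
whose pull-back by some $\iota$ is not positive. So this form is not positive. Since the positive forms are a closed set, there are a metric and a solution as above for which $Q^*_1(\psi(1),0)$ is not positive. By Remark \ref{pos}, $\psi$ is positive for all time. Adding a small multiple of $\omega$ makes it strictly positive, and $\phi=*\psi$ is the required solution.
\end{proof}

\section{The estimates on complete noncompact manifolds}

We finish the proof of Theorems \ref{thmA} and \ref{thmE}. Under either hypothesis $\Ric\ge0$. The corresponding argument in \cite[Section 11]{NN} uses a Bochner inequality which requires $\cC_2$. We use Lemma \ref{support} in its place.

Fix $0<t_0<t_1<T$. Let $P(t)=P_{t-t_0}(\psi(t))$, let $f$ be as in Lemma \ref{support}, and put $v=\max\{f,0\}$. Then $v(t_0)=0$, and we must show that $v\equiv0$ on $[t_0,t_1]$.

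Locally in space-time, $v$ is the maximum of a compact family of smooth functions, so it is semiconvex. By Alexandrov's theorem it is twice differentiable almost everywhere, and the singular part of $\Delta v$ is nonnegative. At a point of twice differentiability we compare $v$ with $\tilde f$ if $v>0$, and with $0$ if $v=0$. It follows that in the weak sense
\begin{equation}\label{weak}
(\p_t-\Delta)v\le C(|\nabla v|+v).
\end{equation}

We next bound the growth of $v$. Let $\varrho$ be the distance from a fixed point, and $B(l)$ the ball of radius $l$ about it. The function $\Lambda^q\psi$ is a nonnegative solution of the heat equation, and positivity gives $|\psi|\le C\Lambda^q\psi$. By the Harnack inequality of Li and Yau \cite{LY}, $|\psi|\le Ce^{a\varrho^2}$ on $M\times[t_0/4,t_1]$ for some $a$.

For any solution $\alpha$ of \eqref{heat} and any compactly supported Lipschitz function $\chi$, integration by parts gives
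$$
\frac d{dt}\int\chi^2|\alpha|^2+\int\chi^2|\dbar\alpha|^2\le C\int|\nabla\chi|^2|\alpha|^2 .
$$
The same holds with $\p$ in place of $\dbar$, since $\Delta_\p=\Delta_{\dbar}$. No curvature enters here. Apply this, with cut-off functions in time, first to $\psi$ and then to $\dbar\psi$. We obtain
$$
\int_{t_0}^{t_1}\!\!\int_{B(l)}|P|^2\le C\int_{t_0/4}^{t_1}\int_{B(l+2)}|\psi|^2 .
$$
As $v\le C|P|$, after increasing $a$ we have
\begin{equation}\label{growth}
\int_{t_0}^{t_1}\!\!\int_Mv^2e^{-a\varrho^2}<\infty .
\end{equation}

We conclude by the standard weighted energy argument, which goes back to Karp and Li. Let $\sigma=1/(16a)$. For $t_0\le t\le\min\{t_0+\sigma,t_1\}$ put
$$
\eta=-\frac{\varrho^2}{8(t_0+2\sigma-t)} .
$$
Then $\eta\le-a\varrho^2$ and $\frac12\p_t\eta+|\nabla\eta|^2\le0$. Multiply \eqref{weak} by $v\chi^2e^\eta$ and integrate by parts. The Cauchy-Schwarz inequality gives
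$$
\frac d{dt}\int v^2\chi^2e^\eta\le C\int v^2\chi^2e^\eta+C\int v^2|\nabla\chi|^2e^\eta .
$$
Let $\chi$ increase to $1$ with $\sup|\nabla\chi|\to0$. By \eqref{growth} and Gronwall's inequality, $v=0$ on this time interval. Finitely many repetitions cover $[t_0,t_1]$. Thus $Q_{t-t_0}(\phi(t))\ge0$ for $t_0<t<T$, and letting $t_0\to0$ proves \eqref{lyh}. \qed

\begin{thebibliography}{NN2}

\bibitem[AV]{AV} S. Alesker and M. Verbitsky, \emph{Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. \textbf{16} (2006), 375--399.

\bibitem[B]{B} H.-P. Breuer, \emph{Optimal entanglement criterion for mixed quantum states}, Phys. Rev. Lett. \textbf{97} (2006), 080501.

\bibitem[CN]{CN} H.-D. Cao and L. Ni, \emph{Matrix Li-Yau-Hamilton estimates for the heat equation on K\"ahler manifolds}, Math. Ann. \textbf{331} (2005), 795--807.

\bibitem[CC]{CC} B. Chow and S.-C. Chu, \emph{A geometric interpretation of Hamilton's Harnack inequality for the Ricci flow}, Math. Res. Lett. \textbf{2} (1995), 701--718.

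\bibitem[Du]{Du} Y.-H. Du, \emph{Griffiths positivity does not imply positivity of the top Chern form}, arXiv:2610.05931.

\bibitem[F]{F} S. Finski, \emph{On characteristic forms of positive vector bundles, mixed discriminants and pushforward identities}, arXiv:2009.13107.

\bibitem[Ha]{Ha} W. Hall, \emph{A new criterion for indecomposability of positive maps}, J. Phys. A \textbf{39} (2006), 14119--14131.

\bibitem[H]{H} R. S. Hamilton, \emph{The Harnack estimate for the Ricci flow}, J. Differential Geom. \textbf{37} (1993), 225--243.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[Ni]{Ni} L. Ni, \emph{A monotonicity formula on complete K\"ahler manifolds with nonnegative bisectional curvature}, J. Amer. Math. Soc. \textbf{17} (2004), 909--946.

\bibitem[NN]{NN} L. Ni and Y. Niu, \emph{Sharp differential estimates of Li-Yau-Hamilton type for positive $(p,p)$-forms on K\"ahler manifolds}, Comm. Pure Appl. Math. \textbf{64} (2011), 920--974. Numbering refers to arXiv:1004.4840.

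\bibitem[NN2]{NN2} L. Ni and Y. Niu, \emph{Gap theorem on K\"ahler manifold with nonnegative orthogonal bisectional curvature}, arXiv:1708.03534.

\bibitem[V]{V} M. Verbitsky, \emph{Positive forms on hyperk\"ahler manifolds}, arXiv:0801.1899.

\bibitem[W]{W} B. Wilking, \emph{A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities}, J. Reine Angew. Math. \textbf{679} (2013), 223--247.

\end{thebibliography}
\end{document}
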